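# Packing measure of the fractional Brownian motion in the critical dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an integral test for the packing measure of the range, the graph and the multiple points of the $N$-parameter, $d$-dimensional fractional Brownian motion with Hurst index $H=N/d$. This extends the theorem of Le Gall and Taylor on planar Brownian motion. The test is deduced from a Ray–Knight theorem, which couples the time spent in small balls to a squared Bessel process of dimension four.

## 1. Introduction

Let $\{X(t),t\in\mathbb R^N\}$ be a fractional Brownian motion (fBm) with values in $\mathbb R^d$ and index $H\in(0,1)$. The size of its range depends on the sign of $N-Hd$. If $N>Hd$, then $X$ has a local time and the image of a cube has positive Lebesgue measure; see [14]. If $N<Hd$, Xiao [18, 19] proved that this image has positive and finite packing measure for the gauge $r^{N/H}(\log\log 1/r)^{-N/(2H)}$, extending the result of Taylor and Tricot [17] for Brownian motion. These works leave open the critical case, and we assume from now on that
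$$N=Hd .$$

To state the result, let $\mathcal P_0^\varphi(E)$ be the limit, as $\delta\to0$, of the supremum of $\sum_i\varphi(r_i)$ over all families of disjoint closed balls with centers in $E$ and radii $r_i\le\delta$. The packing measure of $E$ is
$$\mathcal P^\varphi(E)=\inf\Big\{\sum_n\mathcal P^\varphi_0(E_n):E\subset\bigcup_nE_n\Big\}.$$
For $O\subset\mathbb R^N$, let $M_k(O)$ be the set of points having at least $k$ preimages in $O$, so that $M_1(O)=X(O)$. Let $\operatorname{Gr}(O)=\{(t,X(t)):t\in O\}$. Our main result is the following.

**Theorem 1.1.** *Suppose $N=Hd$ and $k\ge1$. Let $h:[1,\infty)\to(0,\infty)$ be continuous and nonincreasing, with $h(u)/h(u+1)$ bounded, and set*
$$\varphi(r)=r^d(\log 1/r)^k\,h(\log 1/r).$$

*(i) If $\int_1^\infty h(u)\,du/u<\infty$, then $\mathcal P^\varphi(M_k(\mathbb R^N))=0$ almost surely.*

*(ii) If $\int_1^\infty h(u)\,du/u=\infty$, then almost surely $\mathcal P^\varphi(M_k(O))=\infty$ for every nonempty open set $O$.*

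*When $k=1$, both statements also hold with $\operatorname{Gr}$ in place of $M_1$.*

Thus no gauge of this form is exact. For instance, $r^d(\log1/r)^k(\log\log1/r)^{-\alpha}$ gives measure zero if $\alpha>1$ and infinite measure if $\alpha\le1$. For planar Brownian motion ($N=1$, $d=2$), the range was treated by Le Gall and Taylor [10] and the multiple points by Le Gall [9]. As far as we know, the test was not known for any other pair $(N,d)$.

The proof rests on a description of the time spent near a point of the path. Let $\omega_n$ be the volume of the unit ball of $\mathbb R^n$, and define
$$Y(u)=\frac{e^{du}}{C_{N,d}}\int_{|t|\le1}\mathbf 1_{\{|X(t)|\le e^{-u}\}}\,dt,\qquad C_{N,d}=\frac{d\,\omega_d\,\omega_N}{4(2\pi)^{d/2}}.$$

**Theorem 1.2.** *Suppose $N=Hd$. There exist $\kappa>0$ and, on an extension of the probability space, a standard Brownian motion $W$ in $\mathbb R^4$ such that almost surely*
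$$Y(u)=|W(u)|^2+O(u^{1-\kappa}),\qquad u\to\infty .$$
*The same holds if the ball $\{|t|\le1\}$ is replaced by any bounded Borel neighborhood of the origin.*

Notice that the dimension of $W$ does not depend on $N$ or $d$. For planar Brownian motion, the Bessel process comes from the theorems of Ray [15] and Knight [7] on local times of diffusions. In the other cases $X$ is not a Markov process, and the Markov property in the variable $u$ appears only in the limit.

When $N=1$, the limit law of the occupation time at a single scale was found by Kôno [8]. Kasahara and Kosugi [6] gave a functional version in the time variable, and Xu [20] obtained second-order limit laws. For general $N$, Talagrand [16] used moment estimates for sojourn times to bound the Hausdorff measure of the sets $M_k$ from above. His argument for the range was recently extended to other Gaussian fields by Hakiki, Lee and Xiao [4]. These bounds use the large values of $Y$. The packing measure depends on the small values of $Y$ over whole intervals of scales, which the law at a single scale does not determine.

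Let us explain heuristically where the Bessel process comes from. Let $Y_{a,b}$ be the contribution to $Y$ of the times with $e^{-b}\le|t|^H\le e^{-a}$. Weighting the probability by $Y(u)$ amounts to choosing a time $t$ and forcing $|X(t)|\le e^{-u}$. The variable $s=\log(1/|t|^H)$ then has intensity close to $4\,ds$ on $[0,u]$. The increments of $X$ near $t$ are almost independent of the rest of the path, so they add an independent copy $Y'_{s,u}$ to $Y$. This suggests that, for a functional $G$,
$$\mathbb E[Y(u)G(Y)]\approx4\int_0^u\mathbb E\,G(Y+Y'_{s,u})\,ds. \tag{1.1}$$
Formula (1.1) has the form of the spine decomposition of a size-biased branching process; see [11]. Subtracting it at two nearby values of $u$ produces the operator $2yf''+4f'$, which is the generator of $|W|^2$.

We take our basic idea from Hu, Nualart and Xu [5]. They showed that, in the moments of an additive functional $\int f(X(t))\,dt$ with $\int f=0$, the times group into close pairs, and that the increments over short intervals act as an independent noise. An increment $Y(u')-Y(u)$ is a functional of this kind. We bound its moments by their pairing argument, with the edges of a minimal spanning tree in place of consecutive times, and this controls the error in the computation of the generator. A total variation form of the independence of short increments gives (1.1).

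Section 2 contains the Gaussian estimates. Theorem 1.2 is proved in Section 3 and Theorem 1.1 in Section 4. Two elementary lemmas are left to the Appendix. We write $c$ for positive constants that may vary from one occurrence to the next, $\lambda_n$ for Lebesgue measure, and $B(x,r)$ for a closed ball.

## 2. Preliminaries

The components of $X$ are independent, continuous, centered Gaussian fields with
$$\mathbb E[X^i(s)X^i(t)]=\tfrac12\big(|s|^{2H}+|t|^{2H}-|t-s|^{2H}\big).$$
Set
$$A(a,b)=\{t:e^{-b}\le|t|^H\le e^{-a}\},\qquad A(a)=A(a,\infty),$$
$$q_u(x)=C_{N,d}^{-1}e^{du}\mathbf 1_{\{|x|\le e^{-u}\}},\qquad Y_J(u)=\int_Jq_u(X(t))\,dt .$$
Then $Y_{a,b}=Y_{A(a,b)}$ and $Y=Y_{0,\infty}$. Primes on $X$ and $Y$ indicate independent copies. By self-similarity, $Y_{a+s,b+s}(u+s)$ has the law of $Y_{a,b}(u)$.

Let $m(a)$ be the average of $\exp(-e^{-2a}|x|^2/2)$ over the unit ball of $\mathbb R^d$. Then $0\le1-m(a)\le e^{-2a}$ and $m(a)\le ce^{da}$. In polar coordinates, with $s=\log(1/|t|^H)$, the measure $\mathbb E[q_u(X(t))]\,dt$ is the product of $4m(u-s)\,ds$ and the uniform law on the sphere. In particular,
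$$\mathbb E\,Y_{a,b}(v)=4\int_a^bm(v-s)\,ds\le4(b-a). \tag{2.1}$$
Since $\lambda_N(A(a))=\omega_Ne^{-da}$, we also have, for every path,
$$Y_{a,b}(v)\le ce^{d(v-a)}. \tag{2.2}$$

We shall use four known results.

**(F1)** *Strong local nondeterminism* [14]. With $t_0=0$,
$$\operatorname{Var}\big(X^1(t)\mid X^1(t_1),\dots,X^1(t_n)\big)\ge c\min_{0\le i\le n}|t-t_i|^{2H}.$$

**(F2)** *Polarity of points* [2]. If $N=Hd$, then almost surely $X(t)\ne0$ for all $t\neq0$.

**(F3)** *The Dvoretzky–Erdős test* [3]. Let $W$ be a Brownian motion in $\mathbb R^4$ and let $h$ be positive and nonincreasing. Almost surely, $\liminf_{u\to\infty}|W(u)|^2/(uh(u))$ equals $\infty$ if $\int^\infty h(u)\,du/u<\infty$, and equals $0$ otherwise.

**(F4)** *Packing measures* [17, 13]. Let $\varphi$ be a continuous gauge with $\varphi(2r)\le c\varphi(r)$. If a compact set $E$ carries a nonzero finite measure $\nu$ such that $\liminf_{r\to0}\nu(B(x,r))/\varphi(r)=0$ for $\nu$-almost every $x$, then $\mathcal P^\varphi(E)=\infty$. Moreover, $E\mapsto\mathcal P^\varphi(E)$ is universally measurable on the space of compact sets.

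The next lemma quantifies the independence of short increments. We say that two laws are *within $\eta$* if their total variation distance is at most $\eta$.

**Lemma 2.1.** *There is $\gamma\in(0,1/2]$ such that the following statements hold for all $a\in\mathbb R$ and $w\ge0$.*

*(i) The joint law of the restrictions of $X$ to $\{|t|^H\ge e^{-a}\}$ and to $A(a+w)$ is within $ce^{-\gamma w}$ of the product of its marginals.*

*(ii) If $|y|\le e^{-a-w}$, the laws of $X$ and $X+y$ on $\{|t|^H\ge e^{-a}\}$ are within $ce^{-w}$.*

*(iii) Let $I_1,\dots,I_k$ be disjoint compact cubes, and let $X_1,\dots,X_k$ be independent copies of $X$. Let $\mathcal E$ be a universally measurable set of $k$-tuples of continuous paths on these cubes, invariant under adding a common vector to all the paths. Then $\mathbb P((X|_{I_i})_i\in\mathcal E)=0$ if and only if $\mathbb P((z_i+X_i|_{I_i})_i\in\mathcal E)=0$ for almost every $(z_2,\dots,z_k)$, where $z_1=0$.*

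*Proof.* Take a smooth radial function $\psi$ supported in $B(0,1/2)$, with $\int\psi\ne0$, and put
$$g_0(\xi)=\int_0^1\rho^{N+2H-1}|\hat\psi(\rho\xi)|^2d\rho,\qquad g_1(\xi)=\int_1^\infty\rho^{N+2H-1}|\hat\psi(\rho\xi)|^2d\rho .$$
The sum $g=g_0+g_1$ is a multiple of $|\xi|^{-N-2H}$. We normalize $\psi$ so that $g$ is the spectral density of $X^1$. We may then write
$$X=S-S(0)+T,$$
where $S$ and $T$ are independent and each has independent components. The field $S$ is stationary with spectral density $g_0$. The field $T$ has stationary increments with spectral density $g_1$, and $T(0)=0$.

The covariance of $S$ vanishes at distances at least $1$. Since $g_1$ decays faster than any power, $T$ is smooth and its Sobolev norms on bounded sets have finite mean. Since $g_0(\xi)\ge c(1+|\xi|)^{-N-2H}$, the Cameron–Martin norm for $S$ is bounded by a multiple of the Sobolev norm of order $N/2+H$. Recall that a shift of Cameron–Martin norm $\eta$ changes a Gaussian law into an equivalent law within $\eta$ of it.

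By scaling, it suffices to prove (i) for the regions $\{|t|\ge1/\varepsilon\}$ and $\{|t|\le\varepsilon\}$, where $\varepsilon^{2H}=e^{-w}$ is small. Let $V$ and $\tilde S$ be the restrictions of $S+T$ to these two regions, and let $S_0$ be the restriction of $S$ to the second. Then $S_0$ is independent of $(T,V)$, and the pair in (i) is
$$\big(V-\tilde S(0),\ \tilde S-\tilde S(0)\big).$$

Let $\chi$ be smooth, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. Because $T(0)=0$, each Sobolev norm of $\chi(t)T(\varepsilon t)$ has mean $O(\varepsilon)$. After rescaling, the Cameron–Martin norm of $\chi(t/\varepsilon)T(t)$ has mean $O(\varepsilon^{1-H})$. Conditioning on $(T,V)$, we see that the law of $(V,\tilde S)$ is within $c\varepsilon^{1-H}$ of that of $(V,S_0)$.

Next write $\chi(2\varepsilon t)=\int e^{it\cdot\xi}k_\varepsilon(\xi)\,d\xi$. The function
$$\int e^{it\cdot\xi}\frac{k_\varepsilon}{g}g_0\,d\xi+\int(e^{it\cdot\xi}-1)\frac{k_\varepsilon}{g}g_1\,d\xi=\chi(2\varepsilon t)-\int k_\varepsilon\frac{g_1}{g}\,d\xi$$
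has squared Cameron–Martin norm at most $\int|k_\varepsilon|^2/g=c\varepsilon^{2H}$ for a component of $S+T$. It is constant on $\{|t|\ge1/\varepsilon\}$. This constant tends to $-1$ as $\varepsilon\to0$, since $g_1/g$ is bounded and tends to $1$ at the origin. Hence
$$\text{the laws of }V\text{ and }V+y\text{ are within }c\varepsilon^H|y|. \tag{2.3}$$
Therefore the pair in (i) is within $c(\varepsilon^{1-H}+\varepsilon^H)$ of the independent pair $(V,S_0-S_0(0))$. A law within $\eta$ of a product law is within $3\eta$ of the product of its marginals, and (i) follows. Since $X=V-S(0)$ on the outer region, with $S(0)$ independent of $V$, statement (ii) follows from (2.3) and scaling.

For (iii), we may assume by scaling that the cubes are at distance at least $1$ from each other. The restrictions $S|_{I_i}$ are then independent. We claim that both conditions are equivalent to $\mathbb P((S|_{I_i})_i\in\mathcal E)=0$. For the first, invariance allows us to replace $X$ by $S+T$, and $T$ is a Cameron–Martin shift of $S$ on bounded sets. For the second, invariance allows us to integrate over $z_1$ as well. By Fubini's theorem we may then replace $z_i+X_i$ by $z_i+S_i+T_i$, and $z_i+T_i$ is again a Cameron–Martin shift. $\square$

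**Lemma 2.2.** *Let $w\ge1$, $|t|^H=e^{-s}$ and $|y|\le e^{-s}$. Put*
$$\Xi=\Big(X|_{\{|\cdot|^H\ge e^{-s+w}\}},\ \ X|_{A(s+w)},\ \ (X(t+\cdot)-X(t))|_{A(s+w)}\Big).$$
*The conditional law of $\Xi$ given $X(t)=y$ is within $ce^{-\gamma w}$ of the product of the unconditional laws of its three components.*

*Proof.* The restriction of the fBm $X(t+\cdot)-X(t)$ to $\{|\cdot|\ge|t|/2\}$ determines $X(t)$ and the first two components of $\Xi$. Apply Lemma 2.1(i) once to this fBm and twice to $X$. We find that the joint law of $X(t)$ and the three components is within $ce^{-\gamma w}$ of the product of the four marginals.

It remains to compare the conditional and unconditional laws of $\Xi$, and we can do this for each coordinate separately. Let $\xi=e^sX^1(t)$. Write its projection on the closed linear span of $\Xi^1$ as $\varrho\zeta$, with $\zeta$ standard normal and $\varrho\ge0$. Since
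$$\mathbb P(\xi>0,\zeta>0)-\tfrac14=\tfrac1{2\pi}\arcsin\varrho,$$
we have $\varrho\le ce^{-\gamma w}$. The part of $\Xi^1$ orthogonal to $\zeta$ is independent of $(\xi,\zeta)$. So conditioning on $\xi=x$ only changes the law of $\zeta$ to $N(\varrho x,1-\varrho^2)$. For $|x|\le1$ this law is within $c\varrho$ of $N(0,1)$. $\square$

## 3. Proof of Theorem 1.2

We first estimate the increments of $Y$. We then prove (1.1), deduce an approximate Markov property, and construct the coupling.

**Proposition 3.1.** *For every integer $n\ge1$ there is a constant $c$ such that, for $1\le u<u'$,*
$$\mathbb E\big[(Y(u')-Y(u))^{2n}\big]\le c\,\big(u'(1+u'-u)\big)^n,\qquad \mathbb E[Y(u)^{2n}]\le cu^{2n}.$$

*Proof.* Put $r=e^{-u}$, $r'=e^{-u'}$ and $f=q_{u'}-q_u$. Then $f$ is supported in $B(0,r)$, and
$$\int f=0,\qquad\int|f|\le c,\qquad|f|\le c(r')^{-d}.$$
Fix $t_1,\dots,t_{2n}$ in the unit ball. We use the notation of Lemma A.1, which applies for almost every choice of these points. Let $D=\{i:\rho_i>r\}$.

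Let $\Delta_i$ be the operator that subtracts from a function its value at $y_i=0$. As in [5], the condition $\int f=0$ gives
$$\mathbb E\prod_if(X(t_i))=\int\prod_if(y_i)\,\Big(\prod_{i\in D}\Delta_i\Big)p_t(y)\,dy .$$
An edge with $\ell_e\le r'$ has no endpoint in $D$. Thus Lemma A.1 implies, when all $|y_i|\le r$,
$$\Big|\Big(\prod_{i\in D}\Delta_i\Big)p_t(y)\Big|\le c\prod_{i\in D}\frac r{\rho_i}\ \prod_e\ell_e^{-d}\prod_{e:\,\ell_e\le r'}\exp(-c|y_e|^2/\ell_e^2).$$
Integrate in $y$, starting from the leaves of the tree. If the edge joining $i$ to its parent has $\ell_e\le r'$, use the bound on $|f|$ and integrate the Gaussian factor. Otherwise use the bound on $\int|f|$. This yields
$$\Big|\mathbb E\prod_if(X(t_i))\Big|\le c\prod_{i=1}^{2n}\Big(1\wedge\frac r{\rho_i}\Big)\prod_e(\ell_e\vee r')^{-d}.$$

Each $i$ is an endpoint of an edge with $\ell_e=\rho_i$. An edge has two endpoints, so at least $n$ distinct edges carry a factor $1\wedge(r/\ell_e)$. We sum over the finitely many trees and choices of $n$ edges, and take the edge vectors as integration variables. The first estimate follows from
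$$\int_{|x|\le2}\frac{dx}{(|x|^H\vee r')^{d}}\le cu',\qquad\int_{|x|\le2}\frac{1\wedge(r/|x|^H)}{(|x|^H\vee r')^{d}}\,dx\le c(1+u'-u).$$
The same argument with $f=q_u$, $r'=r$ and $D=\emptyset$ gives the second estimate. $\square$

Fix $U\ge3$ and put $w=\gamma^{-1}\log U$. A *test functional* is a map on nonnegative functions of the form
$$G(y)=G_0(y(v_1),\dots,y(v_n)),$$
where the *levels* $v_i$ lie in $[1,U]$ and $G_0$ is bounded and $L_i$-Lipschitz in its $i$th variable. We set
$$\|G\|=\sup|G_0|+\sum_iv_iL_i .$$
Notice that $\|FG\|\le\|F\|\,\|G\|$. The constants below do not depend on $U$ or on the test functionals.

We call a family $(R_s)_{s\ge0}$ of nonnegative random functions *negligible* if
$$\mathbb E\,R_s(v)\le c\min\big(w,e^{d(v-s+w)}\big)\quad\text{for all }v\in[1,U].$$
The integral of the right-hand side over $s\ge0$ is at most $cw^2v$. Hence adding or deleting a negligible term in the argument of $G$ changes an integral $\int\mathbb E\,G(\cdots)\,ds$ by $O(w^2\|G\|)$.

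**Proposition 3.2.** *For every test functional $G$ and every $u\in[1,U]$,*
$$\mathbb E[Y(u)G(Y)]=4\int_0^u\mathbb E\,G(Y+Y'_{s,u})\,ds+O(w^2\|G\|).$$

*Proof.* Let $\mathbb P^t$ be the probability whose density with respect to $\mathbb P$ is proportional to $q_u(X(t))$. The left-hand side is the integral of $\mathbb E^tG(Y)$ with respect to $4m(u-s)\,ds$ and the uniform law of the direction of $t$, where $|t|^H=e^{-s}$. On both sides, the values $s\notin[w,u-2w]$ contribute $O(w\|G\|)$. On $[w,u-2w]$ we may replace $m(u-s)$ by $1$ at a cost $O(\|G\|)$.

Fix $t$ with $s\in[w,u-2w]$. Under $\mathbb P^t$, the vector $X(t)$ lies in $B(0,e^{-u})$ and has density at most $ce^{du}$. Split the unit ball into
$$A(0,s-w),\qquad A(s+w),\qquad t+A(s+w),$$
and a remainder $J\subset A(s-w)$. By (F1),
$$\mathbb E^tY_J(v)\le c\int_J\big(|x|^{-N}+|x-t|^{-N}\big)\,dx\le cw .$$
Together with (2.2), this shows that $Y_J$ is negligible, and we delete it.

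By Lemmas 2.2 and 2.1(i), the law of the remaining function of $v$ is within $c/U$ of the law of
$$Y_{0,s-w}(v)+Y_{s+w,\infty}(v)+\int_{A(s+w)}q_v(X'(x)+\eta)\,dx. \tag{3.1}$$
Here $X$, $X'$ and $\eta$ are independent, $X$ has its original law, and $\eta$ has the law of $X(t)$ under $\mathbb P^t$.

The part of the last integral over $A(u-w)$ has mean at most
$$c\int_{A(u-w)}\min(|x|^{-N},e^{du})\,dx\le cw .$$
By (2.2) and $u\ge s$, it is negligible, and we delete it too. On the remaining set $A(s+w,u-w)$, Lemma 2.1(ii) removes $\eta$ at a cost $c/U$ in total variation. Thus (3.1) has been replaced by
$$Y_{0,s-w}+Y_{s+w,\infty}+Y'_{s+w,u-w}.$$
Finally we add $Y_{s-w,s+w}+Y'_{s,s+w}+Y'_{u-w,u}$, which is negligible by (2.1) and (2.2). The result is $Y+Y'_{s,u}$. The total variation errors contribute $O(\|G\|)$ after integration in $s$. $\square$

Let $(Q_a)$ be the transition semigroup of $|W|^2$, and let $\mathcal Lf(y)=2yf''(y)+4f'(y)$ be its generator.

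**Proposition 3.3.** *Let $1\le u\le U-\sqrt U$, and let $F$ be a test functional with levels in $[1,u]$. Let $K\ge1$, and let $f\in C^4([0,\infty))$ satisfy $|f^{(p)}|\le(K/U)^p$ for $0\le p\le4$. Then*
$$\Big|\mathbb E\Big[F(Y)\big(f(Y(U))-Q_{U-u}f(Y(u))\big)\Big]\Big|\le cK^4\|F\|U^{-1/4}.$$

*Proof.* We first treat a single short interval and then iterate.

*Step 1.* Let $u'=u+\delta\le U$, with $\sqrt U\le\delta\le2\sqrt U$, and put $\Delta=Y(u')-Y(u)$. By Proposition 3.1, $\|\Delta\|_{L^4}\le cU^{3/4}$ and $\|Y(u)\|_{L^2}\le cU$. We write $\simeq$ for equality up to an error $O(K^4\|F\|U^{-3/4})$. Define
$$G(y)=\tfrac12F(y)\big(f'(y(u))+f'(y(u'))\big),\qquad \tilde G(y)=F(y)f''(y(u')).$$
We have $\|G\|\le cK^2\|F\|/U$ and $\|\tilde G\|\le cK^3\|F\|/U^2$. In particular, $w^2\|G\|\simeq0$ and $\delta w^2\|\tilde G\|\simeq0$.

The error in the trapezoidal rule for $f(Y(u'))-f(Y(u))$ is at most $(K/U)^3|\Delta|^3$. Applying Proposition 3.2 at $u'$ and at $u$, we get
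$$\mathbb E\big[F(Y)\big(f(Y(u'))-f(Y(u))\big)\big]\simeq\mathbb E[\Delta\,G(Y)]\simeq J_1+J_2, \tag{3.2}$$
where
$$J_1=4\int_0^u\mathbb E\big[G(Y+Y'_{s,u}+Y'_{u,u'})-G(Y+Y'_{s,u})\big]\,ds,$$
$$J_2=4\int_u^{u'}\mathbb E\,G(Y+Y'_{s,u'})\,ds .$$

*Step 2.* In $J_1$ we can replace $Y'_{u,u'}$ by an independent copy $Y''_{u,u'}$. To see this, delete the negligible term $Y'_{s\vee(u-w),u}$, apply Lemma 2.1(i), and restore that term. By (2.2), the restriction of $Y''_{u,u'}$ to the levels $v\le u$ is negligible. So only the variable $\zeta=Y''_{u,u'}(u')$ remains.

By (2.1), scaling and Proposition 3.1, we have $\mathbb E\zeta=4\delta+O(1)$ and $\mathbb E\zeta^2\le c\delta^2$. Taylor's formula and Proposition 3.2 give
$$J_1\simeq\frac{\mathbb E\zeta}2\cdot4\int_0^u\mathbb E\,\tilde G(Y+Y'_{s,u})\,ds\simeq2\delta\,\mathbb E[Y(u)\tilde G(Y)].$$
Replacing $f''(Y(u'))$ by $f''(Y(u))$ costs at most $2\delta\|F\|(K/U)^3\,\mathbb E[Y(u)|\Delta|]\simeq0$. Hence
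$$J_1\simeq2\delta\,\mathbb E[F(Y)Y(u)f''(Y(u))]. \tag{3.3}$$

In $J_2$, the restriction of $Y'_{s,u'}$ to the levels $v\le u$ is again negligible, and $\mathbb EY'_{s,u'}(u')\le4\delta$. Since $\delta\|F\|(K/U)^2(\delta+\mathbb E|\Delta|)\simeq0$, we obtain
$$J_2\simeq4\delta\,\mathbb E[F(Y)f'(Y(u))]. \tag{3.4}$$

*Step 3.* We have $\mathcal L^2f=4y^2f^{(4)}+24yf'''+24f''$. Two applications of Dynkin's formula give
$$|Q_\delta f-f-\delta\mathcal Lf|(y)\le c\,\delta^2K^4U^{-4}(y+U)^2 .$$
Combined with (3.2)–(3.4), this shows that
$$\mathbb E\big[F(Y)\big(f(Y(u+\delta))-Q_\delta f(Y(u))\big)\big]\simeq0. \tag{3.5}$$
Now divide $[u,U]$ into at most $\sqrt U$ intervals $[a_i,a_{i+1}]$ of equal length $\delta\in[\sqrt U,2\sqrt U]$. By Lemma A.2, the function $Q_{U-a_{i+1}}f$ satisfies the same derivative bounds as $f$. Apply (3.5) to it on $[a_i,a_{i+1}]$, and sum over $i$. $\square$

*Proof of Theorem 1.2.* We construct the Bessel process along a sequence of levels by successive conditional couplings, in the spirit of Berkes and Philipp [1].

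*Step 1.* Let $\xi_1,\xi_2,\dots$ be independent uniform variables on $[0,1]$, independent of $X$. Put
$$u_j=j^{160},\qquad\varepsilon_j=j^{-12}u_j,\qquad\tilde Y_j=Y(u_j)+\varepsilon_j\xi_j,\qquad\mathcal G_j=\sigma(\tilde Y_1,\dots,\tilde Y_j).$$
Let $D_j$ be the Wasserstein distance of order one between the conditional law of $\tilde Y_{j+1}$ given $\mathcal G_j$ and the law $Q_{u_{j+1}-u_j}(\tilde Y_j,\cdot)$. This distance is the $L^1$ distance between the distribution functions, and also between the quantile functions. We claim that
$$\mathbb ED_j\le cj^{-4}u_j. \tag{3.6}$$

Take $u=u_j$ and $U=u_{j+1}$. If $F_0$ is a Borel function on $\mathbb R^j$ with $|F_0|\le1$, then
$$F(y)=\mathbb E\,F_0\big(y(u_1)+\varepsilon_1\xi_1,\dots,y(u_j)+\varepsilon_j\xi_j\big)$$
is a test functional with $L_i\le2/\varepsilon_i$. So $\|F\|\le3j^{13}$.

Let $\eta$ have a smooth density supported in $[0,1]$, and put $f_x(y)=\mathbb P(y+j^{-4}U\eta\le x)$. Proposition 3.3 applies to $f_x$ with $K=cj^4$, and $Q_{U-u}f_x$ is $K/U$-Lipschitz. Taking the supremum over $F_0$, we obtain for every $x$
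$$\mathbb E\big|\mathbb E[f_x(Y(U))\mid\mathcal G_j]-Q_{U-u}f_x(\tilde Y_j)\big|\le cj^{16+13-40}+K\varepsilon_j/U\le cj^{-8}.$$
The integral of the left-hand side over $0\le x\le j^4U$ is thus at most $cj^{-4}U$. The same bound holds for the integral over $x>j^4U$, because both smoothed laws have expected second moment $O(U^2)$. Removing the smoothing by $\eta$ and adding $\varepsilon_{j+1}\xi_{j+1}$ changes the distance by at most $cj^{-4}U$. This proves (3.6).

*Step 2.* The conditional distribution function of $\tilde Y_{j+1}$ given $\mathcal G_j$ is continuous. Its value $\theta_{j+1}$ at $\tilde Y_{j+1}$ is therefore uniform on $[0,1]$ and independent of $\mathcal G_j$. Let $\Phi_j(y,\cdot)$ be the quantile function of $Q_{u_{j+1}-u_j}(y,\cdot)$. With $u_0=0$ and $\mathcal G_0$ trivial, define
$$Z_0=0,\qquad Z_{j+1}=\Phi_j(Z_j,\theta_{j+1}).$$
The sequence $(Z_j)$ has the law of $(|W(u_j)|^2)$. After extending the probability space, we may assume that $Z_j=|W(u_j)|^2$ for all $j$.

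By Lemma A.2, for $j\ge1$,
$$\mathbb E|\tilde Y_{j+1}-Z_{j+1}|\le\mathbb ED_j+\mathbb E|\tilde Y_j-Z_j| .$$
Hence $\mathbb E|Y(u_j)-Z_j|\le cj^{-3}u_j$. By the Borel–Cantelli lemma, almost surely
$$Y(u_j)=|W(u_j)|^2+O(u_j/j). \tag{3.7}$$

*Step 3.* For $u\in[u_j,u_{j+1}]$ and every $n$, Proposition 3.1 gives
$$\mathbb P\big(|Y(u)-Y(u_j)|>j^{-1/3}u_j\big)\le c_nj^{-n/3}.$$
This interval contains $O(j^{160})$ multiples of $1/j$. Taking $n$ large, we see that almost surely, for large $j$, we have $|Y(u)-Y(u_j)|\le j^{-1/3}u_j$ at all these points.

The function $e^{-du}Y(u)$ is nonincreasing. Also $Y(u_j)=O(u_j\log j)$, by (3.7) and the law of the iterated logarithm. It follows that $Y(u)-Y(u_j)=O(j^{-1/3}u_j)$ on the whole interval. The same bound holds for $|W(u)|^2-|W(u_j)|^2$, by the reflection principle and the Borel–Cantelli lemma. This proves the approximation with $\kappa=1/480$.

Finally, by (F2), a compact set of times that does not contain the origin contributes nothing for large $u$. This gives the last assertion of the theorem. $\square$

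## 4. Proof of Theorem 1.1

Write $E^r$ for the closed $r$-neighborhood of a set $E$. Part (i) must account for all points of the range, including those that are exceptional for the occupation measure. We handle them through the following analogue of the classical estimate for the planar Wiener sausage.

**Proposition 4.1.** *For every compact cube $I$ and all small $r$,*
$$\mathbb E\,\lambda_d(X(I)^r)\le\frac c{\log(1/r)} .$$

*Proof.* We bound the lower tail of the sojourn time, and then express the volume through the reciprocal of this time.

*Step 1.* Let $b=400$. Split $Y(ba)$ into the contributions of
$$A(0,(b-2)a),\qquad A\big((b-2)a,(b-2)a+\sqrt a\big),\qquad A\big((b-2)a+\sqrt a\big).$$
The second has mean at most $4\sqrt a$. The third has the law of $Y(2a-\sqrt a)$, and by Lemma 2.1(i) it is asymptotically independent of the first as $a\to\infty$. By Theorem 1.2, $Y(u)/u$ converges in law to $|W(1)|^2$, whose Laplace transform at $x$ is $(1+2x)^{-2}$. Therefore
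$$\lim_{a\to\infty}\mathbb E\exp\big(-Y_{0,(b-2)a}(ba)/a\big)=\frac{25}{(1+2b)^2}.$$
Since $25e/(1+2b)^2<b^{-3/2}$, we have, for all large $a$,
$$\mathbb P\big(Y_{0,(b-2)a}(ba)\le a\big)\le b^{-3/2}. \tag{4.1}$$

*Step 2.* Let $u$ be large and $|y|\le e^{-u}$. Put
$$Y^y=\int_{A(u/2)}q_u(X(t)+y)\,dt,\qquad x_0=2\gamma^{-1}\log u .$$
For $x_0\le x\le u/2$, let $n$ be the largest integer with $b^nx\le u/2$. Consider the annuli
$$A(u-ba_i,\,u-2a_i),\qquad a_i=b^ix,\quad0\le i<n .$$
They lie in $A(u/2)$, and the gap between the annuli of indices $i-1$ and $i$ has logarithmic width $a_i$. By Lemma 2.1(i) and (ii), we can remove $y$ and make their contributions independent, at a total cost $ce^{-\gamma x}\le cu^{-2}$. By scaling and (4.1),
$$\mathbb P(Y^y\le x)\le b^{-3n/2}+cu^{-2}\le c(x/u)^{3/2}.$$
Let $\alpha$ be a fixed positive multiple of $(\log u)^{-d}$. Then
$$\mathbb E\frac1{Y^y\vee\alpha}=\int_\alpha^\infty\mathbb P(Y^y\le x)\frac{dx}{x^2}\le\frac c\alpha\Big(\frac{x_0}u\Big)^{3/2}+\frac cu\le\frac cu. \tag{4.2}$$

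*Step 3.* Let $2r=e^{-u}$. Divide $I$ into equal cubes $C$ of side $\ell$, where $\ell^H$ is comparable to $r/\log u$. The variable $\ell^{-H}\operatorname{diam}X(C)$ has a fixed law with a Gaussian tail. Since $N=Hd$, the cubes with $\operatorname{diam}X(C)>r$ contribute to the expected volume at most
$$c\ell^{-N}\,\mathbb E\big[(\operatorname{diam}X(C))^d;\ \operatorname{diam}X(C)>r\big]\le ce^{-c(\log u)^2}.$$

Put $\Lambda(x)=\int_Iq_u(X(t)-x)\,dt$. If $x$ is within distance $r$ of the image of any other cube, then $\Lambda(x)\ge ce^{du}\ell^N\ge\alpha$, for a suitable $\alpha$ as in Step 2. Moreover,
$$\lambda_d\{\Lambda\ge\alpha\}\le\int\frac{\Lambda(x)}{\Lambda(x)\vee\alpha}\,dx=\int_I\int\frac{q_u(y)}{\Lambda(X(t)-y)\vee\alpha}\,dy\,dt .$$
If $t+A(u/2)\subset I$, then $\Lambda(X(t)-y)$ dominates a copy of $Y^y$, and (4.2) applies. The other points $t$ have measure at most $ce^{-u/2}$, so they contribute at most $ce^{-u/2}/\alpha$. $\square$

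For the rest of this section, $I_1,\dots,I_k$ are disjoint compact cubes and $X_1,\dots,X_k$ are independent copies of $X$. For $z=(z_2,\dots,z_k)$ and $z_1=0$, put
$$E_z=\bigcap_{i=1}^k\big(z_i+X_i(I_i)\big).$$
When $k=1$, the parameter $z$ is absent and integrals over it are omitted.

**Proposition 4.2.** *Suppose $\int_1^\infty h(u)\,du/u=\infty$. Almost surely, $\mathcal P^\varphi(E_z)=\infty$ for a set of $z$ of positive measure. When $k=1$, we also have $\mathcal P^\varphi(\operatorname{Gr}(I_1))=\infty$ almost surely.*

*Proof.* Let $I=I_1\times\dots\times I_k$, and define
$$\Psi(t)=\big(X_1(t_1)-X_i(t_i)\big)_{2\le i\le k}.$$
For $\tau$ in the interior of $I$ and $0<r\le\infty$, set
$$\Theta_\tau(r)=\liminf_{n\to\infty}\frac{\lambda_{Nk}\{t\in I:|X_1(t_1)-X_1(\tau_1)|<r,\ |\Psi_i(t)-\Psi_i(\tau)|\le1/n\text{ for }i\ge2\}}{(\omega_dn^{-d})^{k-1}} .$$
Let $\mu$ be the occupation measure of $X_1-X_1(\tau_1)$ on $I_1$, and let $l(y)=\log(e+1/|y|)$.

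The mean occupation density of $X_i-X_i(\tau_i)$ on $I_i$ is at most
$$c\int_{|t|\le c}|t|^{-N}\exp\big(-|y|^2/(2|t|^{2H})\big)\,dt\le c\,l(y).$$
Its average over $B(y,1/n)$ is also at most $c\,l(y)$, uniformly in $n$. By Fatou's lemma,
$$\mathbb E[\Theta_\tau(r)\mid X_1]\le c\int_{|y|<r}l(y)^{k-1}\mu(dy). \tag{4.3}$$
The right-hand side has finite mean for $r=\infty$, so $\Theta_\tau(\infty)<\infty$ almost surely.

Apply Theorem 1.2 to $X_1(\tau_1+\cdot)-X_1(\tau_1)$. By (F3), $|W(u)|^2\ge u/(\log u)^2$ for large $u$. Hence
$$\mu(B(0,e^{-u}))\sim C_{N,d}\,e^{-du}|W(u)|^2. \tag{4.4}$$
In particular, this mass lies between $e^{-du}$ and $u^2e^{-du}$ for large $u$. It follows that the integral of $l^{k-1}$ over $B(0,e^{-2u})$ with respect to $\mu$ is $O(u^{k+1}e^{-2du})$. So (4.3) gives, for large $u$,
$$\mathbb E[\Theta_\tau(e^{-u})\mid X_1]\le cu^{k-1}\mu(B(0,e^{-u})).$$
By (4.4) and (F3), the right-hand side is $o(\varphi(e^{-u}))$ along a sequence $u\to\infty$ that depends only on $X_1$. Another application of Fatou's lemma shows that, almost surely,
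$$\liminf_{r\to0}\Theta_\tau(r)/\varphi(r)=0. \tag{4.5}$$

By Fubini's theorem, we may fix a realization for which (4.5) and $\Theta_\tau(\infty)<\infty$ hold for almost every $\tau$. The image of Lebesgue measure on $I$ under $\Psi$ then has finite lower density almost everywhere with respect to itself. It is therefore absolutely continuous [12, Theorem 2.12].

We can thus write Lebesgue measure on $I$ as $\int\sigma_z\,dz$, where $\sigma_z$ is a finite measure carried by $\Psi^{-1}(z)$. Let $\nu_z$ be the image of $\sigma_z$ under $t\mapsto X_1(t_1)$. It is carried by $E_z$, and it is nonzero for a set of $z$ of positive measure.

Apply the Lebesgue differentiation theorem to $z\mapsto\int f\,d\nu_z$, for a countable dense family of continuous functions $f$ on $X_1(I_1)$. For almost every $z$, the averages of $\nu_{z'}$ over $z'\in\prod_{i\ge2}B(z_i,1/n)$ converge weakly to $\nu_z$. For such $z$ and every $\tau$ with $\Psi(\tau)=z$, we get
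$$\nu_z\{x:|x-X_1(\tau_1)|<r\}\le\Theta_\tau(r).$$
By (4.5) and the doubling property of $\varphi$, for almost every $z$ the lower $\varphi$-density of $\nu_z$ vanishes $\nu_z$-almost everywhere. The first assertion follows from (F4).

When $k=1$, lift Lebesgue measure on $I_1$ to the graph. The open ball of radius $r$ about $(\tau,X_1(\tau))$ has mass at most $\Theta_\tau(r)$, so (4.5) and (F4) apply again. $\square$

*Proof of Theorem 1.1.* *Step 1.* Suppose that the integral converges. Then $\sum_jh(\beta^j)<\infty$ for every $\beta>1$. Put $r_j=\exp(-2^j)$. In a packing of a compact set $E\subset\mathbb R^d$, the balls with radii in $(r_{j+1},r_j]$ are disjoint subsets of $E^{r_j}$. Their contribution to the packing sum is at most $c2^{jk}h(2^j)\lambda_d(E^{r_j})$. Hence $\mathcal P_0^\varphi(E)=0$ whenever
$$\sum_j2^{jk}h(2^j)\lambda_d(E^{r_j})<\infty. \tag{4.6}$$
By Fubini's theorem and Proposition 4.1,
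$$\int\mathbb E\,\lambda_d(E_z^{r_j})\,dz\le\prod_{i=1}^k\mathbb E\,\lambda_d(X(I_i)^{r_j})\le c2^{-jk}.$$
So $E_z$ satisfies (4.6) almost surely for almost every $z$. By Lemma 2.1(iii), the set $\bigcap_iX(I_i)$ satisfies (4.6) almost surely. The set $M_k(\mathbb R^N)$ is a countable union of such intersections, and (i) follows.

*Step 2.* We next prove (i) for the graph over a compact cube $I$. Put $\beta=H^{-1/2}$ and $r_j=\exp(-\beta^j)$. For large $j$, divide $I$ into equal cubes $C$ of diameter between $r_{j+1}/2$ and $r_{j+1}$.

Consider two disjoint balls with radii $r,r'\in(r_{j+1},r_j]$ and centers $(t,X(t))$ and $(t',X(t'))$, where $t$ and $t'$ lie in the same cube. Then $|X(t)-X(t')|>(r+r')/2$. The projected balls with halved radii are thus disjoint. Consequently, the balls with radii in $(r_{j+1},r_j]$ contribute to any packing sum at most
$$c\beta^jh(\beta^j)\sum_C\lambda_d(X(C)^{r_j}). \tag{4.7}$$
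Since $\log(r_{j+1}^H/r_j)=(1-\sqrt H)\beta^j$, scaling and Proposition 4.1 give
$$\mathbb E\,\lambda_d(X(C)^{r_j})\le c\beta^{-j}\lambda_N(C).$$
So (4.7) has mean at most $ch(\beta^j)$, and it is almost surely summable in $j$. Therefore $\mathcal P_0^\varphi(\operatorname{Gr}(I))=0$.

*Step 3.* Suppose that the integral diverges, and choose the cubes $I_i$ so that none contains the origin. By Proposition 4.2 and Lemma 2.1(iii), the event
$$\Omega_\varepsilon=\Big\{\mathcal P^\varphi\Big(\bigcap_iX(\varepsilon I_i)\Big)=\infty\Big\}$$
has probability $p>0$ for $\varepsilon=1$. By self-similarity and the doubling property of $\varphi$, it has the same probability for all $\varepsilon>0$.

Let $O$ be a ball centered at the origin, and fix $n\ge1$ and $\eta>0$. By Lemma 2.1(i), we can choose $\varepsilon_1\gg\dots\gg\varepsilon_n$ so that all the cubes $\varepsilon_jI_i$ lie in $O$ and
$$\mathbb P\Big(\bigcap_{j=1}^n\Omega_{\varepsilon_j}^c\Big)\le(1-p)^n+\eta .$$
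Hence $\mathcal P^\varphi(M_k(O))=\infty$ almost surely. By stationarity of increments, this holds simultaneously for all balls with rational center and radius, which proves (ii). The statement for the graph follows from Proposition 4.2, applied to all rational cubes. $\square$

**Remark.** We have not tried to optimize the exponent $\kappa$. Some rate is needed in our argument, because (4.4) is used at levels where $|W(u)|^2$ is much smaller than $u$. An almost sure error $o(u/(\log u)^2)$ in Theorem 1.2 would suffice for this purpose.

## Appendix

This appendix contains the two lemmas used in Section 3.

**Lemma A.1.** *Let $t_0=0,t_1,\dots,t_n$ have distinct, nonzero mutual distances. Consider their minimal spanning tree, rooted at $t_0$. For an edge $e$ joining $i$ to its parent $j$, put $\ell_e=|t_i-t_j|^H$ and $y_e=y_i-y_j$, where $y_0=0$. For $i\ge1$, put $\rho_i=\min_{j\ne i}|t_i-t_j|^H$.*

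*Then each $i\ge1$ is an endpoint of an edge with $\ell_e=\rho_i$. Moreover, the density $p_t$ of $(X(t_1),\dots,X(t_n))$ satisfies, for every $D\subset\{1,\dots,n\}$ and all unit vectors $b_i$,*
$$\Big|\Big(\prod_{i\in D}b_i\cdot\nabla_{y_i}\Big)p_t(y)\Big|\le c_1\prod_{i\in D}\rho_i^{-1}\prod_e\ell_e^{-d}\exp(-c_2|y_e|^2/\ell_e^2),$$
*where $c_1,c_2>0$ depend only on $n$, $N$ and $d$.*

*Proof.* If the edge from $t_i$ to its nearest neighbor were not in the tree, adding it would create a cycle containing a longer edge at $t_i$. Deleting the longer edge would contradict minimality. This proves the first assertion.

The tree can be grown from $t_0$ by repeatedly attaching the point closest to those already chosen. Consider the variables $(X^1(t_i)-X^1(t_j))/\ell_e$ in this order. Each has variance one. By (F1), each has conditional variance at least $c$ given the preceding ones. Their covariance matrix therefore has trace $n$ and determinant at least $c^n$, so its eigenvalues lie in a fixed compact subset of $(0,\infty)$.

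Consequently,
$$p_t(y)=\Big(\prod_e\ell_e^{-d}\Big)\,\phi\big((y_e/\ell_e)_e\big),$$
where $\phi$ is a Gaussian density whose derivatives of order at most $n$ are bounded by $c_1e^{-c_2|x|^2}$. Differentiation in $y_i$ involves only the edges at $i$, and these have $\ell_e\ge\rho_i$. $\square$

**Lemma A.2.** *Let $a>0$. If $f$ has bounded continuous derivatives of orders $0,\dots,p$ on $[0,\infty)$, then*
$$\sup|(Q_af)^{(p)}|\le\sup|f^{(p)}| .$$
*Moreover, the $L^1$ distance between the quantile functions of $Q_a(y,\cdot)$ and $Q_a(y',\cdot)$ equals $|y-y'|$.*

*Proof.* Let $Q^{(n)}$ be the squared Bessel semigroup of dimension $n$. The Poisson representation of the noncentral chi-square law gives
$$Q^{(n)}_af(y)=\sum_{j\ge0}e^{-y/(2a)}\frac{(y/(2a))^j}{j!}\,\mathbb Ef(a\chi^2_{n+2j}).$$
Integration by parts shows that
$$\mathbb Ef(a\chi^2_{i+2})-\mathbb Ef(a\chi^2_i)=2a\,\mathbb Ef'(a\chi^2_{i+2}).$$
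Hence $(Q_a^{(n)}f)'=Q_a^{(n+2)}f'$, and the first assertion follows by iteration.

The same representation shows that $Q_a(y,\cdot)$ is stochastically increasing in $y$ and has mean $y+4a$. The two quantile functions are therefore ordered, and their $L^1$ distance is the difference of the means. $\square$
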